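\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Vector valued optimal transport by rounding and averaging]{Vector valued optimal transport: comparing dynamic and static distances by rounding and averaging}
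\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 28A33}
\keywords{Vector valued optimal transport, optimal transport on graphs, randomized rounding}

\begin{document}

\begin{abstract}
Craig, Garc\'ia Trillos, and Nikoli\'c proved that the dynamic transport distance between vector valued measures is bounded by a static quantity, obtained by lifting the measures to the product of Euclidean space with a simplex. We give a short, elementary proof of their theorem under the same hypotheses. We round the simplex coordinates of a transport plan to a finite grid, without changing their means, and then average the motions of individual particles. The argument uses no geodesics, measurable selection, or Riemannian structure, and the boundary of the simplex needs no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The Wasserstein distance can be computed either by coupling two measures or by finding the cheapest flow from one to the other \cite{BB}. One half of this equivalence is easy: given a coupling, move each particle along a segment and average the velocities of the particles that occupy the same point. The purpose of this note is to show that nearly the same argument works when mass comes in several species, which may convert into each other as they move. We first recall the setting and earlier work, and then state the theorem and describe the proof.

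\subsection{Vector valued measures and previous work}

Let $\Omega\subseteq\Rd$ be closed and convex, and let $\G$ be a connected graph on $\{1,\dots,n\}$ with weights $q_{ij}=q_{ji}\geq0$. An element of $\P(\Omega\times\G)$ is a vector $\bmu=[\mu_i]_{i=1}^n$ of nonnegative Borel measures on $\Omega$ whose sum $\bar\mu:=\sum_i\mu_i$ is a probability measure. We write $\bmu\in\P_2(\Omega\times\G)$ if $\bar\mu$ has finite second moment.

Chen, Georgiou, and Tannenbaum \cite{CGT} proposed a dynamic distance between such measures, and Bacon \cite{Bacon} studied static ones. Craig, Garc\'ia Trillos, and Nikoli\'c \cite{CGN} connected the two points of view through Maas's distance $W_\G$ \cite{Maas} on the simplex
\[
\Delta:=\P(\G)=\Big\{p\in[0,1]^n:\sum_i p_i=1\Big\}.
\]
(They describe $\Delta$ by its first $n-1$ coordinates, while we keep all $n$.) Their distances depend on a function $\theta$ of the following type.

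\begin{as}[Interpolation function]\label{as:theta}
The function $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, concave, symmetric, positively $1$-homogeneous, and nondecreasing in each variable. It is smooth and positive on $(0,\infty)^2$, and $\theta(1,1)=1$.
\end{as}

Since $\theta(s,s)=s$, monotonicity gives
\begin{equation}\label{eq:minmax}
\min\{s,t\}\leq\theta(s,t)\leq\max\{s,t\}.
\end{equation}

The \emph{dynamic distance} $W_{\Omega\times\G}$ is defined by minimizing an action over flows that combine motion in $\Omega$ with conversion along the edges of $\G$; see Definition \ref{def:vv}. The static quantities are modeled on the cone formulation of the Hellinger--Kantorovich distance \cite{LMS}. Call $\lambda\in\P(\Rd\times\Delta)$ a \emph{lift} of $\bmu$ if
\[
\mu_i(E)=\int_{E\times\Delta}p_i\,d\lambda(x,p)\quad\text{for all $i$ and all Borel sets }E\subseteq\Rd .
\]
The \emph{canonical lift} is $\lambda_\bmu:=\sum_i\mu_i\otimes\delta_{e_i}$, where $e_1,\dots,e_n$ are the vertices of $\Delta$. Let $W_{\Rd\times\Delta}$ be the $2$-Wasserstein distance for the cost $|x-y|^2+W_\G^2(p,\tilde p)$, and set
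\begin{align*}
D_{\Rd\times\G}(\bmu,\bnu)&:=\inf\{W_{\Rd\times\Delta}(\lambda_0,\lambda_1):\lambda_0\text{ lifts }\bmu,\ \lambda_1\text{ lifts }\bnu\},\\
W_{2,\mathcal W}(\bmu,\bnu)&:=W_{\Rd\times\Delta}(\lambda_\bmu,\lambda_\bnu).
\end{align*}

\subsection{Main result}

We give a new proof of the main theorem of \cite{CGN}.

\begin{thm}[{\cite[Theorem 1.4]{CGN}}]\label{thm:main}
Let $\Omega\subseteq\Rd$ be closed and convex, let $\G$ be connected with symmetric weights, and let $\theta$ satisfy Assumption \ref{as:theta}. Then
\[
W_{\Omega\times\G}(\bmu,\bnu)\leq D_{\Rd\times\G}(\bmu,\bnu)\leq W_{2,\mathcal W}(\bmu,\bnu)
\qquad\text{for all }\bmu,\bnu\in\P_2(\Omega\times\G).
\]
\end{thm}

The content lies in the first inequality. The proof in \cite{CGN}, which is the only earlier one we know, passes through a continuity equation on the lifted space. That equation uses the Riemannian structure of the interior of $\Delta$, which geodesics may leave \cite{GLM}. The proof therefore selects geodesics measurably, pushes them away from the boundary, extends the Riemannian metric to a complete one, obtains a velocity field from a theorem of Lisini \cite{Lisini}, and projects this field down. Two limiting arguments, both using the triangle inequality for $W_{\Omega\times\G}$, then restore the original endpoints.

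Our proof needs no equation on the lifted space. It consists of two observations.
\begin{enumerate}[(1)]
\item \emph{Rounding.} Being a lift is a linear condition in $p$, so it is preserved when $p$ is rounded at random to a nearby grid point with mean $p$. Thus finitely many paths in $\Delta$ suffice, and the endpoints $\bmu$ and $\bnu$ never move.
\item \emph{Averaging.} A particle that travels along a segment while its composition follows a path in $\Delta$ is already a vector valued flow. By the concavity of $\theta$, averaging such flows does not increase the action, whether or not the paths meet the boundary.
\end{enumerate}

Both tools have precedents. Superposing traveling Dirac masses is how Chizat, Peyr\'e, Schmitzer, and Vialard bound dynamic costs by static ones in scalar unbalanced transport \cite[Section 4]{CPSV}. Defining velocities by conditional expectation is standard; see, for example, \cite{Lisini}. Our formulas for the velocities, and the use of Jensen's inequality to estimate them, correspond to the projection step in \cite[Proposition 4.2]{CGN}. The rounding formula is Madow's systematic sampling \cite{Madow}. What we add is that rounding allows the projection step to be applied directly to particle paths, which removes all the other steps listed above. Beyond basic measure theory, the only outside results we use are the conditional Jensen and Cauchy--Schwarz inequalities.

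\subsection{Organization of paper}

Section \ref{sec:graph} recalls the definition of $W_\G$ and gives the rounding formula. Section \ref{sec:comparison} carries out the averaging and proves Theorem \ref{thm:main}. Appendix \ref{app} contains a direct proof of the known fact that $W_\G$ is continuous.

\section{Optimal transport on graphs and rounding on the simplex}\label{sec:graph}

\subsection{The graph distance}

\begin{defn}[Graph paths]\label{def:graph}
A \emph{graph path} is a pair $(p,v)$, with $p:[0,1]\to\Delta$ continuous and $v:[0,1]\to\R^{n\times n}$ Borel, such that the fluxes $\theta(p_i,p_j)v_{ij}$ are locally integrable on $(0,1)$ and, in the sense of distributions,
\begin{equation}\label{eq:graph}
\dot p_i=\frac12\sum_{j}q_{ij}\big(\theta(p_i,p_j)v_{ij}-\theta(p_j,p_i)v_{ji}\big),\qquad i=1,\dots,n.
\end{equation}
Its action is
\[
\A_\G(p,v):=\frac12\sum_{i,j}q_{ij}\int_0^1\theta(p_i,p_j)v_{ij}^2\,dt,
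\]
and $W_\G^2(a,b)$ is the infimum of the action over graph paths from $a$ to $b$.
\end{defn}

We always take $v_{ij}=0$ when $q_{ij}=0$, which changes neither the equation nor the action. Since $\theta\leq1$ on $[0,1]^2$, a path of finite action then has all its fluxes in $L^2(0,1)$, so $p$ is absolutely continuous on $[0,1]$.

The next lemma goes back to \cite{Maas,EM}; see also \cite[Proposition 2.5]{CGN}. We prove it in Appendix \ref{app}.

\begin{lem}[Continuity of $W_\G$]\label{lem:cont}
The function $W_\G$ satisfies the triangle inequality, and there is $C>0$ such that
\[
C^{-1}|a-b|_\infty\leq W_\G(a,b)\leq C|a-b|_\infty^{1/2}\qquad\text{for all }a,b\in\Delta .
\]
In particular, $W_\G$ induces the Euclidean topology and is bounded and continuous on $\Delta\times\Delta$.
\end{lem}

\subsection{Rounding}

For an integer $N\geq1$, let $\Delta_N$ be the finite set $\Delta\cap N^{-1}\mathbb Z^n$.

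\begin{lem}[Unbiased rounding]\label{lem:round}
There is a Borel map $\Phi_N:\Delta\times[0,1)\to\Delta_N$ such that
\[
|\Phi_N(p,z)-p|_\infty\leq\frac1N\quad\text{and}\quad\int_0^1\Phi_N(p,z)\,dz=p .
\]
\end{lem}

\begin{proof}
Let $s_0:=0$ and $s_i:=N(p_1+\dots+p_i)$, and define
\[
\Phi_N(p,z)_i:=\frac{\lfloor s_i+z\rfloor-\lfloor s_{i-1}+z\rfloor}{N}.
\]
These numbers are nonnegative, and their sum telescopes to $1$. The two claims follow from $0\leq s-\lfloor s\rfloor<1$ and $\int_0^1\lfloor s+z\rfloor\,dz=s$, respectively.
\end{proof}

\section{Comparison of distances}\label{sec:comparison}

\subsection{Dynamic distance}

For a curve $t\mapsto\brho_t$ in $\P(\Omega\times\G)$, we abbreviate
\[
d\sigma:=d\bar\rho_t(x)\,dt\quad\text{and}\quad f_i(\cdot,t):=\frac{d\rho_{i,t}}{d\bar\rho_t}.
\]

\begin{defn}[Vector valued flows]\label{def:vv}
We write $(\brho,\bu,\bv)\in\C(\bmu,\bnu)$ if the following hold.
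\begin{enumerate}[(i)]
\item The curve $\brho:[0,1]\to\P(\Omega\times\G)$ is narrowly continuous, with $\brho_0=\bmu$ and $\brho_1=\bnu$.
\item The fields $u_i:\Rd\times[0,1]\to\Rd$ and $v_{ij}:\Rd\times[0,1]\to\R$ are Borel, and $f_iu_i$ and $\theta(f_i,f_j)v_{ij}$ are $\sigma$-integrable.
\item For every $i$ and every $\eta\in C_c^\infty(\Rd\times[0,1])$,
\begin{multline}\label{eq:vv}
\int\eta(\cdot,1)\,d\rho_{i,1}-\int\eta(\cdot,0)\,d\rho_{i,0}\\
=\int\Big[f_i\,\partial_t\eta+f_iu_i\cdot\nabla\eta+\frac\eta2\sum_jq_{ij}\big(\theta(f_i,f_j)v_{ij}-\theta(f_j,f_i)v_{ji}\big)\Big]d\sigma .
\end{multline}
\end{enumerate}
The action of the flow is
\[
\A(\brho,\bu,\bv):=\int\Big[\sum_if_i|u_i|^2+\frac12\sum_{i,j}q_{ij}\theta(f_i,f_j)v_{ij}^2\Big]d\sigma,
\]
and $W^2_{\Omega\times\G}(\bmu,\bnu)$ is the infimum of $\A$ over $\C(\bmu,\bnu)$.
\end{defn}

This is \cite[Definition 3.1]{CGN}, with the terms at $t=0$ and $t=1$ written out.

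\subsection{From random particles to vector valued flows}

In the next proposition, no independence is assumed between the positions and the graph path.

\begin{prop}[Averaging]\label{prop:avg}
Let $X,Y$ be square integrable random points of $\Omega$, and let $(P,V)$ be a random graph path that takes finitely many values, each of finite action. Define
\[
X_t:=(1-t)X+tY,\qquad\rho_{i,t}(E):=\E\big[P_{i,t}\mathbf 1_E(X_t)\big].
\]
Then there exist $\bu,\bv$ such that $(\brho,\bu,\bv)\in\C(\brho_0,\brho_1)$ and
\[
\A(\brho,\bu,\bv)\leq\E\big[|X-Y|^2+\A_\G(P,V)\big].
\]
\end{prop}

\begin{proof}
The measure $\bar\rho_t$ is the law of $X_t$, and $X_t\in\Omega$ by convexity. Hence $\brho_t\in\P(\Omega\times\G)$, and $\brho$ is narrowly continuous by dominated convergence.

Let $T$ be uniform on $[0,1]$ and independent of $(X,Y,P,V)$, so that $(X_T,T)$ has law $\sigma$. For a process $F$ with $F_T$ integrable, let $\av F$ be a Borel version of $(x,t)\mapsto\E[F_T\mid(X_T,T)=(x,t)]$. Thus, for every bounded Borel function $\varphi$,
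\begin{equation}\label{eq:cond}
\int\varphi\,\av F\,d\sigma=\E\int_0^1\varphi(X_t,t)F_t\,dt .
\end{equation}
Taking $F=P_i$ shows that $\av{P_i}\,d\sigma=d\rho_{i,t}\,dt$, that is, $f_i=\av{P_i}$. This and the relations below are understood $\sigma$-almost everywhere.

Write $\Theta_{ij}:=\theta(P_i,P_j)$. Since $\theta$ is concave, Jensen's inequality gives $\av{\Theta_{ij}}\leq\theta(f_i,f_j)$. Hence, by the conditional Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\big|\av{P_i(Y-X)}\big|^2\leq f_i\,\av{P_i|Y-X|^2},\qquad
\av{\Theta_{ij}V_{ij}}^2\leq\theta(f_i,f_j)\,\av{\Theta_{ij}V_{ij}^2}.
\end{equation}
Define
\begin{equation}\label{eq:vel}
u_i:=\frac{\av{P_i(Y-X)}}{f_i},\qquad v_{ij}:=\frac{\av{\Theta_{ij}V_{ij}}}{\theta(f_i,f_j)},
\end{equation}
with value $0$ where the denominator vanishes. By \eqref{eq:CS}, the numerator vanishes there too. Therefore
\begin{equation}\label{eq:flux}
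f_iu_i=\av{P_i(Y-X)},\qquad\theta(f_i,f_j)v_{ij}=\av{\Theta_{ij}V_{ij}},
\end{equation}
and in particular these functions are $\sigma$-integrable.

We now verify \eqref{eq:vv}. By the product rule and \eqref{eq:graph}, the absolutely continuous function $t\mapsto P_{i,t}\,\eta(X_t,t)$ has derivative
\[
P_i\,\partial_t\eta+P_i(Y-X)\cdot\nabla\eta+\frac\eta2\sum_jq_{ij}\big(\Theta_{ij}V_{ij}-\Theta_{ji}V_{ji}\big),
\]
where $\eta$ and its derivatives are evaluated at $(X_t,t)$. Integrate over $[0,1]$ and take expectations. By \eqref{eq:cond} and \eqref{eq:flux}, the result is \eqref{eq:vv}.

Finally, \eqref{eq:CS} gives $f_i|u_i|^2\leq\av{P_i|Y-X|^2}$ and $\theta(f_i,f_j)v_{ij}^2\leq\av{\Theta_{ij}V_{ij}^2}$. Using \eqref{eq:cond} with $\varphi=1$, and $\sum_iP_i=1$, we conclude that
\[
\A(\brho,\bu,\bv)\leq\E\int_0^1\Big[\sum_iP_i|Y-X|^2+\frac12\sum_{i,j}q_{ij}\Theta_{ij}V_{ij}^2\Big]dt=\E\big[|X-Y|^2+\A_\G(P,V)\big].\qedhere
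\]
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second inequality holds because $\lambda_\bmu$ and $\lambda_\bnu$ are lifts. For the first, let $((X,R),(Y,S))$ be distributed according to any coupling of any lifts of $\bmu$ and $\bnu$, so that
\[
\mu_i(E)=\E[R_i\mathbf 1_E(X)],\qquad\nu_i(E)=\E[S_i\mathbf 1_E(Y)].
\]
Summing over $i$ shows that $X$ and $Y$ have laws $\bar\mu$ and $\bar\nu$. They are therefore square integrable and lie in $\Omega$ almost surely.

Let $Z$ be uniform on $[0,1)$ and independent of $(X,R,Y,S)$. Set $R^N:=\Phi_N(R,Z)$ and $S^N:=\Phi_N(S,Z)$. Integrating first in $Z$, Lemma \ref{lem:round} gives
\begin{equation}\label{eq:ends}
\mu_i(E)=\E[R^N_i\mathbf 1_E(X)],\qquad\nu_i(E)=\E[S^N_i\mathbf 1_E(Y)].
\end{equation}
For each of the finitely many pairs $a,b\in\Delta_N$, fix a graph path from $a$ to $b$ with action at most $W_\G^2(a,b)+1/N$. Apply Proposition \ref{prop:avg} with $(P,V)$ equal to the path fixed for the pair $(R^N,S^N)$. By \eqref{eq:ends}, the resulting flow has $\brho_0=\bmu$ and $\brho_1=\bnu$, so
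\[
W^2_{\Omega\times\G}(\bmu,\bnu)\leq\E\big[|X-Y|^2+W_\G^2(R^N,S^N)\big]+\frac1N .
\]
As $N\to\infty$, we have $(R^N,S^N)\to(R,S)$, and $W_\G$ is bounded and continuous by Lemma \ref{lem:cont}. Hence
\[
W^2_{\Omega\times\G}(\bmu,\bnu)\leq\E\big[|X-Y|^2+W_\G^2(R,S)\big].
\]
Taking the infimum over couplings and lifts completes the proof.
\end{proof}

\begin{rem}[Upwind interpolation]
The proof, including the appendix, uses only that $\theta$ is continuous, concave, and satisfies \eqref{eq:minmax}. It also respects the constraint $v_{ij}\geq0$: the velocity constructed in the appendix is nonnegative, and \eqref{eq:vel} preserves nonnegativity. We may thus take $\theta(s,t)=t$ and impose this constraint in Definitions \ref{def:graph} and \ref{def:vv}, so that each flux is weighted by the density at the node it leaves. Theorem \ref{thm:main} then holds, with the same proof, for the resulting (possibly asymmetric) quantities. This is an upwind model of the kind considered in \cite{CGT}, which \cite{CGN} sets aside because it lacks a Riemannian structure.
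\end{rem}

\appendix

\section{Continuity of the graph distance}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Two consecutive graph paths with actions $\alpha^2$ and $\beta^2$ can be rescaled to $[0,\tau]$ and $[\tau,1]$ and concatenated. The new path has action $\alpha^2/\tau+\beta^2/(1-\tau)$, whose infimum over $\tau\in(0,1)$ is $(\alpha+\beta)^2$. This proves the triangle inequality. The lower bound follows by integrating \eqref{eq:graph} and using the Cauchy--Schwarz inequality together with $\theta(p_i,p_j)\leq1$.

For the upper bound, we may assume $n\geq2$. We first move mass $h\in(0,a_j]$ from node $j$ to a node $i\neq j$ with $q_{ij}>0$. Let $s(t):=\sin^2(\pi t/2)$, so that $\dot s^2=\pi^2s(1-s)$, and set
\[
p_t:=a+hs(t)(e_i-e_j),\qquad v_{ij}:=\frac{2h\dot s}{q_{ij}\,\theta(p_i,p_j)}\quad\text{on }(0,1),
\]
with all other entries of $v$ equal to zero. Since $p_i\geq hs$ and $p_j\geq h(1-s)$, inequality \eqref{eq:minmax} gives $\theta(p_i,p_j)\geq hs(1-s)$. Thus $(p,v)$ is a graph path, and
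\[
\A_\G(p,v)=\int_0^1\frac{2h^2\dot s^2}{q_{ij}\,\theta(p_i,p_j)}\,dt\leq\frac{2\pi^2h}{q_*},
\]
where $q_*$ is the smallest positive weight.

To go from $a$ to $b$, repeatedly choose one node above its target value and one below it, and transfer the smaller of the surplus and the deficit. Each transfer has size at most $|a-b|_\infty$ and brings one more node to its target, so at most $n$ transfers are needed. Since $\G$ is connected, each can be carried out by passing the mass along at most $n$ edges in turn. The triangle inequality now gives $W_\G(a,b)\leq n^2\pi\,(2|a-b|_\infty/q_*)^{1/2}$.
\end{proof}

\end{document}
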